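\documentclass[a4paper]{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\wt}{wt}
\newcommand{\kbar}{\overline{k}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Ap}{\mathcal{A}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Relative c.\ r.\ and arbitrary subgroups]{Relative complete reducibility and arbitrary subgroups}
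\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K \le G$ be reductive algebraic groups. Gruchot, Litterick and R\"ohrle reduced relative $G$-complete reducibility with respect to $K$ to Serre's absolute notion, for subgroups which normalise $K^\circ$. We remove this hypothesis. An arbitrary subgroup $H$ is relatively $G$-completely reducible if and only if its image in $G/K$ satisfies a closed-orbit condition and $H$ acts completely reducibly on the largest connected subgroup of $K$ that it normalises. We prove this over every field. The key step is the strong form of Tits' Centre Conjecture for the destabilising locus of a rational point of an affine $G$-variety. This also yields Galois ascent for cocharacter-closed orbits, with no assumption on stabilisers.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a reductive algebraic group, connected or not, over a field $k$ which for the moment is algebraically closed. Serre's $G$-complete reducibility \cite{Serre} carries the idea of a semisimple module over from $\GL_n$ to $G$, and it describes the closed orbits of $G$ on $G^n$ \cite{BMR05}. The closed orbits of a reductive subgroup $K$ are described by a relative notion, due to Bate, Martin, R\"ohrle and Tange \cite{BMRT11}. A subgroup $H$ is \emph{relatively $G$-completely reducible with respect to $K$} if each R-parabolic subgroup which contains $H$ and comes from a cocharacter of $K$ has an R-Levi subgroup with the same two properties.

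Gruchot, Litterick and R\"ohrle \cite[Theorem 1]{GLR20} showed that if $H$ normalises $K^\circ$, then this is equivalent to the absolute complete reducibility of the image of $H$ in $N_G(K^\circ)/C_G(K^\circ)$. The later building-theoretic version \cite[Theorem 1.3(ii)]{GLR22} keeps the hypothesis on $H$, and basic consequences fail without it \cite[\S 4]{GLR20}.

Our main result is a reduction to the absolute case which applies to every subgroup. Let
\[ K_H = \Big( \bigcap_{h \in H} hKh^{-1} \Big)^{\circ} \]
be the largest connected subgroup of $K$ normalised by $H$. We say that $H$ is \emph{in closed position with respect to $K$} if the $K$-orbit of the tuple $(hK)_{h \in F}$ is closed in $(G/K)^F$ for all sufficiently large finite subsets $F$ of $H$. This condition depends only on the image of $H$ in $G/K$.

\begin{maintheorem} \label{THM:MAIN}
Let $K \le G$ be reductive groups over an algebraically closed field, and let $H$ be any closed subgroup of $G$. Put $N = N_G(K_H)$ and $C = C_G(K_H)$, with quotient map $\pi \colon N \to N/C$. Then $H$ is relatively $G$-completely reducible with respect to $K$ if and only if
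\begin{enumerate}
\item $H$ is in closed position with respect to $K$, and
\item $\pi(H)$ is $\pi(N)$-completely reducible.
\end{enumerate}
Condition \textup{(i)} implies that $K_H$, and hence $\pi(N)$, is reductive.
\end{maintheorem}

If $H$ normalises $K^\circ$ then $K_H = K^\circ$ and the orbits in (i) are finite, so we recover \cite[Theorem 1]{GLR20}. In general neither condition can be omitted (Example~\ref{ex:independent}). For a different link between complete reducibility and closed double cosets, see \cite[\S 10]{BGM}.

The results which fail for general $H$ become true once $K$ is replaced by $K_H$ in their conclusions. For instance, the following extends \cite[Corollary 2 and Theorem 4.8(i)]{GLR20}.

\begin{maincorollary} \label{COR:NORMAL}
In the setting of Theorem~\ref{THM:MAIN}, suppose that $H$ is relatively $G$-completely reducible with respect to $K$. Then $R_u(H)$ centralises $K_H$, and every closed normal subgroup of $H$ is relatively $G$-completely reducible with respect to $K_H$. In characteristic zero, a subgroup $H$ is relatively $G$-completely reducible with respect to $K$ if and only if it is in closed position and $R_u(H)$ centralises $K_H$.
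\end{maincorollary}

Now let $k$ be arbitrary, and take $K_H$ to be the largest smooth connected $k$-subgroup of $K$ normalised by $H$. The two conditions have rational forms, given in Definition~\ref{def:conditions}. A smooth connected $k$-group is \emph{quasi-reductive} if it has no non-trivial normal $k$-split unipotent subgroup; over a perfect field this means reductive.

\begin{maintheorem} \label{THM:RATIONAL}
Let $k$ be any field, let $K \le G$ be reductive $k$-groups, and let $H$ be a $k$-subgroup of $G$. Then $H$ is relatively $G$-completely reducible over $k$ with respect to $K$ if and only if
\begin{enumerate}
\item $H$ is in closed position over $k$ with respect to $K$, and
\item $H$ acts completely reducibly on $K_H$ over $k$.
\end{enumerate}
Condition \textup{(i)} implies that $K_H$ is quasi-reductive.
\end{maintheorem}

The earlier rational results, \cite[Theorem 7.5]{GLR20} and its counterpart in \cite[\S 3]{GLR22}, require that $H$ normalises $K^\circ$ and that $N_G(K^\circ)$ and $C_G(K^\circ)$ are defined over $k$. They allow $H$ not to be defined over $k$. Proposition~\ref{prop:normalised} treats such $H$ as well, with no assumption on the normaliser or centraliser, and even without reductivity of $K$.

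The difficult point in Theorem~\ref{THM:RATIONAL} is the necessity of (i). For this we need a canonical destabilising cocharacter. Over a perfect field one can be obtained from the theory of Kempf, Rousseau and Hesselink \cite{Kempf,Rousseau,Hesselink}; see \cite{BMRT13,BMR12}. Over an imperfect field a rational orbit can fail to be cocharacter-closed although the geometric orbit is closed, and the existence of such a cocharacter was left open in \cite[\S 1]{BHMR15}. Our next result supplies it. For a point $v$ of an affine $G$-variety, let $\Sigma_k(v)$ be the cone in the vector building of $G$ formed by the $k$-cocharacters along which $v$ has a limit (see \S\ref{sec:building}).

\begin{maintheorem} \label{THM:CENTRE}
Let $G$ be a reductive $k$-group acting on an affine $k$-variety $V$, and let $v \in V(k)$. Suppose that $G(k) \cdot v$ is not cocharacter-closed over $k$. Then $\Sigma_k(v)$ contains a non-zero integral point $y$ such that
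\begin{enumerate}
\item $(x,y) \ge 0$ for all $x \in \Sigma_k(v)$; in particular, $y$ has no opposite in $\Sigma_k(v)$;
\item $y$ is fixed by every isometry of $\Sigma_k(v)$ which fixes the origin and permutes the integral points.
\end{enumerate}
\end{maintheorem}

This is the strong Centre Conjecture \cite[Conjecture 2.10]{BMR12} for destabilising loci, over any field. We do not prove that conjecture for other convex subsets. Tits' Centre Conjecture is known for convex subcomplexes \cite{MT,LRC,RC}, but $\Sigma_k(v)$ is not in general a subcomplex. Our proof uses neither that result nor any case analysis.

\begin{maincorollary} \label{COR:ASCENT}
Let $G$ be a reductive $k$-group acting on an affine $k$-variety $V$, and let $v \in V(k)$.
\begin{enumerate}
\item For a separable algebraic extension $k'/k$, the orbit $G(k) \cdot v$ is cocharacter-closed over $k$ if and only if $G(k') \cdot v$ is cocharacter-closed over $k'$.
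\item For a $k$-torus $S$ of $G$ fixing $v$, the orbit $G(k) \cdot v$ is cocharacter-closed over $k$ if and only if $C_G(S)(k) \cdot v$ is.
\item If $G(k) \cdot v$ is not cocharacter-closed over $k$, then there is $\lambda \in Y_k(G)$ such that $G_v(k_s) \le P_\lambda$ and $\lim_{a \to 0} \lambda(a) \cdot v$ exists and lies outside $G(k_s) \cdot v$.
\end{enumerate}
\end{maincorollary}

Bate, Herpel, Martin and R\"ohrle proved (i) and (ii) when the stabiliser of $v$ has a maximal torus defined over $k$ \cite[Theorem 5.7]{BHMR17}. They also proved them when the destabilising locus over $k_s$ is a subcomplex, when the connected stabiliser is nilpotent, and when all simple factors of $G^\circ$ have rank one \cite[Theorems 1.1 and 1.3]{BHMR15}.

Section~\ref{sec:notation} collects background material. We prove Theorem~\ref{THM:CENTRE} in Section~\ref{sec:centre}, and in Section~\ref{sec:field} we deduce Corollary~\ref{COR:ASCENT} and a result on stabilisers. Theorems~\ref{THM:MAIN} and~\ref{THM:RATIONAL} are proved in Section~\ref{sec:proof}. Section~\ref{sec:consequences} contains consequences, including Corollary~\ref{COR:NORMAL}, and examples which show that the remaining hypotheses are needed.

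\section{Notation and preliminaries} \label{sec:notation}

From now on $k$ is an arbitrary field, with separable closure $k_s$ and algebraic closure $\kbar$, and $\Gamma = \Aut(\kbar/k)$. A \emph{$k$-group} is a smooth affine algebraic group over $k$, and \emph{$k$-subgroups} are closed and smooth. Modules are finite-dimensional and defined over $k$. We identify groups and varieties with their sets of $\kbar$-points, except that the stabiliser $G_v$ of a point $v$ is taken as a group scheme. If $v$ is a $k$-point, then the closure $G_v^\natural$ of $G_v(k_s)$ is the largest $k$-subgroup of $G$ fixing $v$.

\subsection{Cocharacters}
Let $Z$ be a $k$-group and $Y_k(Z)$ its set of $k$-cocharacters. For $\lambda \in Y_k(Z)$, we write $P_\lambda(Z)$, $L_\lambda(Z)$ and $U_\lambda(Z)$ for the groups of those $z$ for which $\lim_{a \to 0} \lambda(a) z \lambda(a)^{-1}$ exists, equals $z$ and equals $1$, respectively. We drop $Z$ from the notation when $Z = G$. We use the following facts from \cite[\S 2.1]{CGP}. These three groups are smooth, they are connected if $Z$ is, and their Lie algebras are the parts of $\Lie(Z)$ of non-negative, zero and positive weight. We have $P_\lambda(Z) = U_\lambda(Z) \rtimes L_\lambda(Z)$, the group $U_\lambda(Z)$ is $k$-split unipotent, and $U_\lambda(Z) L_\lambda(Z) U_{-\lambda}(Z)$ is open in $Z$. Also, maximal $k$-split tori of $Z$ are $Z(k)$-conjugate \cite[Theorem C.2.3]{CGP}.

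For a $G$-module $V$, let $V_{\lambda, \ge 0}$ and $V_{\lambda, <0}$ be the sums of the weight spaces of $\lambda$ of the indicated signs. For $0 \ne v \in V$, let $\wt(v,\lambda)$ be the least weight of $\lambda$ which occurs in $v$. Thus $\lim_{a \to 0} \lambda(a) \cdot v$ exists precisely when $\wt(v,\lambda) \ge 0$.

Two cocharacters $\lambda$ and $\mu$ of $G$ are \emph{equivalent} if $\mu = u \cdot \lambda$ for some $u \in U_\lambda$. The groups $P_\lambda$ and $U_\lambda$ and the number $\wt(v,\lambda)$ depend only on the class $[\lambda]$, and the stabiliser of $[\lambda]$ in $G$ is $P_\lambda$. The next two lemmas are essentially known; compare \cite[Lemma 3.3]{BMRT11}, \cite[Theorems 3.1 and 3.3]{BMRT13} and \cite[Theorem 1.5]{BHMR17}.

\begin{lemma} \label{lem:equiv}
Let $Z$ be a $k$-subgroup of a $k$-group $G$.
\begin{enumerate}
\item If $\lambda, \mu \in Y_k(Z)$ and $\mu = u \cdot \lambda$ with $u \in U_\lambda$, then $u \in U_\lambda(Z)(k)$. If also $\lambda$ and $\mu$ commute, then $\lambda = \mu$.
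\item Let $\mu \in Y_{k_s}(Z)$ with $[\mu]$ fixed by $\Gamma$, and let $S$ be a $k$-torus in $P_\mu(Z)$. Then $\mu$ is equivalent to a member of $Y_k(Z)$ which commutes with $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $k$-morphism $a \mapsto \mu(a)\lambda(a)^{-1} = u \lambda(a) u^{-1} \lambda(a)^{-1}$ takes values in $Z$ and tends to $u$ as $a \to 0$. If $\lambda$ and $\mu$ commute, then it is a cocharacter with a limit, so it is trivial.

(ii) The group $P_\mu(Z)$ is defined over $k_s$ and $\Gamma$-stable, so it is a $k$-subgroup. It has a maximal torus $T \ge S$ defined over $k$. After conjugating by an element of $P_\mu(Z)(k_s)$ we may assume that $\mu$ takes values in $T$. The $\Gamma$-conjugates of $\mu$ then commute with $\mu$ and are equivalent to it. By (i) they equal $\mu$.
\end{proof}

\begin{lemma} \label{lem:conj}
Let $G$ be a $k$-group, $W$ a $G$-module and $w \in W(k)$, with $G_w$ smooth. Let $\lambda \in Y_k(G)$ and suppose that $w' = \lim_{a \to 0} \lambda(a) \cdot w$ exists and lies in $G \cdot w$. Then $\lambda$ is equivalent to a $k$-cocharacter which fixes $w$.
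\end{lemma}

\begin{proof}
The set $U_\lambda L_\lambda U_{-\lambda} \cdot w'$ is an open neighbourhood of $w'$ in $G \cdot w$ and is stable under $\lambda$. It therefore contains $w$, say $w = u l u^- \cdot w'$. The vector $u^- \cdot w' = (ul)^{-1} \cdot w$ lies both in $W_{\lambda,\ge 0}$ and in $w' + W_{\lambda,<0}$, so it equals $w'$. Hence $w = ul \cdot w'$. Taking limits gives $w' = l \cdot w'$, and so $w = u \cdot w'$.

The $k$-scheme $\{u \in U_\lambda : u \cdot w' = w\}$ is thus a torsor under $U_\lambda \cap G_{w'} = U_\lambda(G_{w'})$. Now $G_{w'}$ is smooth, being conjugate to $G_w$ over $\kbar$, so $U_\lambda(G_{w'})$ is $k$-split unipotent. The torsor therefore has a $k$-point $u$, and $u \cdot \lambda$ fixes $w$.
\end{proof}

\subsection{Complete reducibility}
Let $Z$ be a $k$-subgroup of $G$. A subgroup $H$ of $G$ is \emph{relatively $G$-completely reducible over $k$ with respect to $Z$} if every $\lambda \in Y_k(Z)$ with $H \le P_\lambda$ is $U_\lambda(Z)(k)$-conjugate to a cocharacter which centralises $H$. For reductive $Z$ this is the usual notion, by \cite[Lemmas 3.3 and 4.8]{BMRT11}. We abbreviate it to `relatively $G$-cr'. By Lemma~\ref{lem:equiv}(i), it is enough that $\lambda$ is equivalent to a member of $Y_k(Z)$ which centralises $H$.

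\begin{definition} \label{def:conditions}
(i) Let $K$ be a reductive $k$-subgroup of $G$. A $k$-subgroup $H$ is \emph{in closed position over $k$ with respect to $K$} if the following holds. Whenever $\lambda \in Y_k(K)$ and $\lim_{a \to 0} \lambda(a)hK$ exists in $G/K$ for all $h \in H$, some $U_\lambda(K)(k)$-conjugate of $\lambda$ is a cocharacter of $K_H$.

(ii) A group $H$ acting on a connected $k$-group $Z$ \emph{acts completely reducibly over $k$} if the following holds. Whenever $\lambda \in Y_k(Z)$ and $H$ stabilises $P_\lambda(Z)$ and $U_\lambda(Z)$, it stabilises a $U_\lambda(Z)(k)$-conjugate of $L_\lambda(Z)$.
\end{definition}

Lemma~\ref{lem:closedposition} shows that (i) agrees with the definition in the introduction when $k = \kbar$. Condition (ii) is absolute, in that it refers only to the action on $Z$. For reductive $Z$ it says that every $H$-stable parabolic $k$-subgroup has an $H$-stable Levi $k$-subgroup.

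\subsection{The vector building} \label{sec:building}
Let $G$ be a reductive $k$-group. Its \emph{vector building} $\VV = \VV_k(G)$ is the set of equivalence classes of rational multiples of $k$-cocharacters; see \cite{Rousseau} and \cite[\S 3]{BHMR15}. The classes $[\lambda]$ with $\lambda \in Y_k(G)$ are the \emph{integral} points. Each maximal $k$-split torus $S$ gives an \emph{apartment} $Y_k(S) \otimes \QQ \subseteq \VV$. The group $G(k)$ permutes the apartments transitively, any two points $x$, $y$ lie in a common apartment, and the sum $x + y$ does not depend on this apartment.

We fix a \emph{norm} on $\VV$, that is, a $G(k)$-invariant function whose square is a positive definite rational quadratic form on each apartment. Working in a common apartment then defines an inner product $(x,y)$ and a distance. The integral points of bounded norm form finitely many $G(k)$-orbits. We need one further standard fact.
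\begin{itemize}
\item[$(\ast)$] For $z \in \VV$ and an apartment $\Ap$, the function $(z,\cdot)$ on $\Ap$ is the minimum of the linear forms $(z',\cdot)$, for $z'$ in a subset of the finite set $\Ap \cap G(k) \cdot z$.
\end{itemize}
Indeed, the retraction onto $\Ap$ centred at a chamber sends $z$ to a $G(k)$-conjugate $z'$. It does not increase distances, and it preserves distances to points of that chamber (cf.\ \cite[\S 11.2]{AB}). Hence $(z,x) \le (z',x)$ for all $x \in \Ap$, with equality on the chamber.

Every affine $G$-variety embeds equivariantly as a closed subvariety of a $G$-module \cite[Lemma 1.1]{Kempf}, so it suffices to consider a $k$-point $v$ of a module $V$. Replacing $v$ by $(v,1) \in V \oplus \kbar$ if necessary, we assume that $v \neq 0$. The \emph{destabilising locus} of $v$ is
\[ \Sigma_k(v) = \{ x \in \VV : \wt(v,x) \ge 0 \}. \]
For a $k$-subspace $M$ of $V$, we write $\Sigma_k(M)$ for the locus of a basis of $M(k)$, viewed as a tuple.

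A point $x \in \Sigma_k(v)$ is \emph{opposed} if $x + x' = 0$ for some $x' \in \Sigma_k(v)$. For integral $x$ this means that $x$ is represented by a $k$-cocharacter fixing $v$, since a vector is fixed by $\lambda$ exactly when it has limits along both $\lambda$ and $-\lambda$. We call $\Sigma_k(v)$ \emph{completely reducible} if all its points are opposed.

The orbit $G(k) \cdot v$ is \emph{cocharacter-closed over $k$} if it contains every limit of $v$ along a $k$-cocharacter. This holds if and only if $\Sigma_k(v)$ is completely reducible; see \cite[Corollary 5.1]{BHMR17} and \cite[\S 3.3]{BHMR15}. For $k = \kbar$ it holds if and only if $G \cdot v$ is closed, by the Hilbert--Mumford Theorem \cite[Theorem 1.4]{Kempf}.

\section{Proof of Theorem~\ref{THM:CENTRE}} \label{sec:centre}

Since $G$ and $G^\circ$ have the same vector building, we assume in this section that $G$ is connected.

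\subsection{Semistable families}
Call a family $\lambda_1, \dots, \lambda_r \in Y_k(G)$ \emph{semistable} if
\[ \sum_{i} \wt(w,\lambda_i) \le 0 \]
for every non-zero vector $w$ of every $G$-module. This notion is modelled on the semistable multi-filtered vector spaces of \cite{FW,Totaro} and the weighted configurations of \cite{KLM}. The group $J$ in the next proof plays the part of the Tannakian group of such an object. The essential point is that $J$ is smooth, even though $G_v$ need not be.

\begin{proposition} \label{prop:semistable}
Let $\lambda_1, \dots, \lambda_r$ be a semistable family, and suppose that $v \in V(k)$ has a limit along each $\lambda_i$. Then each $\lambda_i$ is equivalent to a $k$-cocharacter which fixes $v$.
\end{proposition}

\begin{proof}
Consider all $k$-points of $G$-modules which have a limit along each $\lambda_i$. Choose such a point $w \in W(k)$ whose stabiliser $J = G_w$ is minimal as a closed subscheme of $G$. Taking direct sums shows that $J$ fixes all these points. In particular $J$ fixes $v$. By Lemma~\ref{lem:conj}, it suffices to show that $J$ is smooth and that each limit $w_i = \lim_{a \to 0} \lambda_i(a) \cdot w$ lies in $G \cdot w$.

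Let $G$ act on $\kbar[G]$ by right translation. This makes $\kbar[G]$ a union of $G$-modules, and $\wt(f,\lambda_i)$ is the order at $a = 0$ of $f(g\lambda_i(a)) \in \kbar[G][a^{\pm 1}]$. Since $\kbar[G]$ is a domain, $\wt(\cdot,\lambda_i)$ is a valuation. Hence
\[ A = \{0\} \cup \{ f \in \kbar[G] \setminus \{0\} : \wt(f,\lambda_i) \ge 0 \text{ for all } i \} \]
is a subalgebra. It is spanned by its elements in $k[G]$, so it is fixed by $J$. It also contains the function $g \mapsto F(g \cdot w)$ for every polynomial $F$ on $W$, and these functions generate the function field of the orbit $G \cdot w \cong G/J$. So $\kbar(G/J)$ is the field of fractions of $A$.

To see that $J$ is smooth, we may work over $\kbar$ and assume that the characteristic $p$ is positive. Suppose that $f \in \kbar(G)$ and $f^p = b/c$ with $b, c \in A$. Then $(cf)^p = bc^{p-1} \in A$. As $\kbar[G]$ is normal we get $cf \in \kbar[G]$, and then $cf \in A$ by the definition of $A$. Thus $\kbar(G/J)$ has no proper purely inseparable extension inside $\kbar(G)$. The map $G/J_{\mathrm{red}} \to G/J$ is bijective, so it follows that $\kbar(G/J_{\mathrm{red}}) = \kbar(G/J)$. Since $G \to G/J_{\mathrm{red}}$ is separable, so is the orbit map of $w$. Hence $J$ is smooth.

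Now suppose that $w_i \notin G \cdot w$. Choose a polynomial $F$ which vanishes on the closed set $\overline{G \cdot w} \setminus G \cdot w$ but not at $w$, and put $f(g) = F(g \cdot w)$. Then $0 \ne f \in A$. Moreover $f(g\lambda_i(a))$ tends to $F(g \cdot w_i) = 0$ for every $g$, so $\wt(f,\lambda_i) > 0$. Therefore $\sum_j \wt(f,\lambda_j) > 0$, contrary to semistability.
\end{proof}

\subsection{Optimal points}
We next recall the optimisation argument of Kempf and Rousseau \cite{Kempf,Rousseau}, in a form close to \cite[\S 3]{BMR12}. Fix an apartment $\Ap_0$ and a finite set $E$ of linear forms on $\Ap_0$. A function $\phi \colon \VV \to \QQ$ is an \emph{$E$-gauge} if, for each $g \in G(k)$, the function $x \mapsto \phi(g \cdot x)$ on $\Ap_0$ is the minimum of a non-empty subset of $E$. A \emph{gauge} is an $E$-gauge for some $E$.

The minimum of any non-empty family of $E$-gauges is an $E$-gauge. Every gauge satisfies
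\[ \phi(tx) = t\phi(x) \quad (t \ge 0), \qquad \phi(x + x') \ge \phi(x) + \phi(x'). \]
The function $\wt(w,\cdot)$ is a gauge for every non-zero vector $w$ of a $G$-module. By $(\ast)$, so is $(z,\cdot)$ for $z \in \VV$, and a single set $E$ serves for all integral $z$ of bounded norm.

\begin{lemma} \label{lem:optimal}
Let $\phi$ and $\psi$ be $E$-gauges and let $\Sigma = \{x \in \VV : \psi(x) \ge 0\}$.
\begin{enumerate}
\item The function $\phi(x) - \frac12\|x\|^2$ attains a maximum on $\Sigma$ at a unique point $y$, the \emph{optimal point} of $\phi$ on $\Sigma$. We have $\phi(y) = \|y\|^2$, and $\phi(x) \le (y,x)$ for all $x \in \Sigma$.
\item Suppose that $\phi = \min_j \phi_j$ and $\psi = \min_j \psi_j$ for families of $E$-gauges. Then some finite set of indices gives the same optimal point.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On the real span of an apartment we are maximising a strictly concave function, which tends to $-\infty$ at infinity, over a rational polyhedral cone. There is a unique maximiser. It is rational, because it is the critical point of a rational quadratic function on a rational subspace. Up to the action of $G(k)$ there are only finitely many such problems. So a maximum on $\Sigma$ exists, and its value lies in a finite set depending only on $E$. Two maximisers lie in a common apartment, and hence coincide.

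Comparing $y$ with its positive multiples gives $\phi(y) = \|y\|^2$. For $x \in \Sigma$ and $t > 0$ we have $y + tx \in \Sigma$, so
\[ \phi(y) + t\phi(x) - \tfrac12\|y + tx\|^2 \le \phi(y) - \tfrac12\|y\|^2. \]
Dividing by $t$ and letting $t \to 0$ gives $\phi(x) \le (y,x)$.

(ii) For a non-empty finite set $F$ of indices, let $\phi_F$, $\Sigma_F$ and $y_F$ be the corresponding function, cone and optimal point. Only finitely many maximum values occur, so we can choose $F$ with the least one. If $F' \supseteq F$, then $\phi_{F'} \le \phi_F$ and $\Sigma_{F'} \subseteq \Sigma_F$, while the maximum value is unchanged. By uniqueness, $y_{F'} = y_F$ and $\phi_{F'}(y_F) = \phi_F(y_F)$. As $F'$ was arbitrary, $y_F \in \Sigma$ and $\phi(y_F) = \phi_F(y_F)$. Thus $y_F = y$.
\end{proof}

\subsection{The centre}
Put $\Sigma = \Sigma_k(v)$ and
\[ \Sigma^\vee = \{ y \in \Sigma : (x,y) \ge 0 \text{ for all } x \in \Sigma \}. \]
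Up to the action of $G(k)$, the apartments meet $\Sigma$ in only finitely many rational polyhedral cones. So for large $R$, the set $X$ of integral points of $\Sigma$ of norm at most $R$ contains generators for all these cones. By superadditivity, it suffices to take $x \in X$ in the definition of $\Sigma^\vee$. In particular $\Sigma^\vee$ is the set on which some gauge is non-negative.

\begin{proposition} \label{prop:duality}
If $x_0 \in \Sigma$ is not opposed, then $(x_0,y) > 0$ for some $y \in \Sigma^\vee$.
\end{proposition}

\begin{proof}
Suppose that $(x_0,\cdot) \le 0$ on $\Sigma^\vee$. Then the optimal point of $(x_0,\cdot)$ on $\Sigma^\vee$ is $0$. By Lemma~\ref{lem:optimal}, there are $x_1, \dots, x_n \in X$ such that
\begin{equation} \label{eq:finite}
y \in \Sigma \text{ and } (x_i,y) \ge 0 \text{ for } 1 \le i \le n \quad \Longrightarrow \quad (x_0,y) \le 0.
\end{equation}
Let $T$ be the set of $t = (t_0,\dots,t_n) \in \QQ^{n+1}$ for which some $y \in \Sigma$ satisfies $t_i \le (x_i,y)$ for all $i$. Letting $y$ run through one apartment at a time shows that $T$ is a finite union of polyhedral cones. Superadditivity shows that $T$ is closed under addition. So $T$ is a polyhedral cone.

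It contains every vector with non-positive entries, and by \eqref{eq:finite} it does not contain $(1,0,\dots,0)$. Farkas' Lemma therefore gives integers $m_0 > 0$ and $m_1, \dots, m_n \ge 0$ with $\sum_i m_i t_i \le 0$ on $T$. That is,
\begin{equation} \label{eq:farkas}
\sum_{i} m_i (x_i,y) \le 0 \quad \text{for all } y \in \Sigma.
\end{equation}
After scaling the $m_i$ we can write $m_i x_i = [\lambda_i]$ with $\lambda_i \in Y_k(G)$.

We show that the family $\lambda_0, \dots, \lambda_n$ is semistable, by an argument in the spirit of Ramanan and Ramanathan \cite{RR}. Let $w$ be a non-zero vector in a $G$-module, and let $y \in \Sigma$ be the optimal point of $\wt(w,\cdot)$ on $\Sigma$. By Lemma~\ref{lem:optimal}(i) and \eqref{eq:farkas},
\[ \sum_i \wt(w,\lambda_i) \le \sum_i m_i (x_i,y) \le 0. \]
Proposition~\ref{prop:semistable} now shows that $[\lambda_0]$, and hence $x_0$, is opposed.
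\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:CENTRE}]
By hypothesis $\Sigma$ is not completely reducible, so $\Sigma^\vee \ne \{0\}$ by Proposition~\ref{prop:duality}. Let $X^\vee$ be the set of non-zero integral points of $\Sigma^\vee$ of least norm, and let $y$ be the optimal point on $\Sigma^\vee$ of the gauge $\min_{x \in X^\vee} (x,\cdot)$.

We claim that $y \neq 0$. By Lemma~\ref{lem:optimal}(ii), $y$ is also the optimal point of $\min_{x \in F}(x,\cdot)$ for some non-empty finite subset $F$ of $X^\vee$. Let $s \in \Sigma^\vee$ be the sum of the elements of $F$, added one at a time in any order. Points of $\Sigma^\vee$ have non-negative inner products with each other, so for $x \in F$ we have
\[ (x,s) \ge \sum_{x' \in F} (x,x') \ge \|x\|^2 > 0. \]
Hence $(y,s) > 0$ by Lemma~\ref{lem:optimal}(i), which proves the claim.

An isometry as in (ii) preserves inner products. It therefore stabilises $\Sigma^\vee$ and $X^\vee$, and so fixes $y$. It also fixes each positive multiple of $y$, since such a point is determined by its norm and its inner product with $y$. Any non-zero integral multiple of $y$ in $\Sigma$ now has the required properties.
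\end{proof}

\begin{remark}
Theorem~\ref{THM:CENTRE}(i) shows that the closure of $\Sigma_k(v)$ in the spherical building lies within a right angle of one of its points. By \cite[Proposition 1.4]{BL}, this closure has a point fixed by all of its isometries, whether or not they preserve integral points.
\end{remark}

\section{Changing the field} \label{sec:field}

In this section $G$ is a reductive $k$-group, $V$ is a $G$-module and $v \in V(k)$.

\begin{proposition} \label{prop:rational}
The locus $\Sigma_k(v)$ is completely reducible if and only if $\Sigma_{k_s}(v)$ is. If they are not, then there is $\lambda \in Y_k(G)$ such that $[\lambda]$ is an unopposed point of $\Sigma_{k_s}(v)$ and $P_\lambda$ contains the stabiliser of $\Sigma_{k_s}(v)$ in $G(k_s)$.
\end{proposition}

\begin{proof}
Suppose that $\Sigma_{k_s}(v)$ is completely reducible. Then each integral point of $\Sigma_k(v)$ is represented by a $k_s$-cocharacter of $G_v^\natural$. By Lemma~\ref{lem:equiv}(ii) it is represented by a $k$-cocharacter of $G_v^\natural$, so it is opposed in $\Sigma_k(v)$.

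Suppose instead that $\Sigma_{k_s}(v)$ is not completely reducible. Give $\VV_{k_s}(G)$ the norm whose square is the sum of the squares of the weights on a faithful $G$-module. This norm is invariant under both $G(k_s)$ and $\Gamma$. Theorem~\ref{THM:CENTRE}, applied over $k_s$, gives an unopposed integral point which is fixed by $\Gamma$ and by the stabiliser of $\Sigma_{k_s}(v)$ in $G(k_s)$. By Lemma~\ref{lem:equiv}(ii), this point is $[\lambda]$ for some $\lambda \in Y_k(G)$. It is then also an unopposed point of $\Sigma_k(v)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR:ASCENT}]
Part (i) follows from Proposition~\ref{prop:rational}, since $k$ and $k'$ have the same separable closure. By (i), it suffices to prove (ii) when $k = k_s$. Then $S$ is split, and this case is \cite[Theorem 5.4(ii)]{BHMR17}.

For (iii), take $\lambda$ as in Proposition~\ref{prop:rational}, so that $G_v^\natural \le P_\lambda$. Let $T$ be a maximal torus of $G_v^\natural$ defined over $k$. By Lemma~\ref{lem:equiv}(ii) we may assume that $\lambda$ commutes with $T$. The limit of $v$ along $\lambda$ is fixed by the $k$-torus generated by $T$ and the image of $\lambda$. This torus is strictly larger than $T$, as $\lambda$ does not fix $v$. So the limit is not $G(k_s)$-conjugate to $v$.
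\end{proof}

The stabiliser of a point with a closed orbit is reductive \cite{Richardson}. We need the following rational version.

\begin{proposition} \label{prop:stabiliser}
If $\Sigma_k(v)$ is completely reducible, then $Z = (G_v^\natural)^\circ$ is quasi-reductive.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:rational} we may assume that $k = k_s$, and we may take $G$ to be connected. Let $R$ be a normal $k$-split unipotent subgroup of $Z$.

We first show that any two integral points of $\Sigma_k(v)$ are represented by commuting $k$-cocharacters of $Z$. Choose representatives $\lambda$ and $\mu$ in a maximal $k$-torus of $G$. Put $\nu = n\lambda + \mu$, with $n > 0$ so large that $U_\nu \le P_\lambda$. The weights of $\lambda$ and $\mu$ which occur in $v$ are non-negative, so the limit $v'$ of $v$ along $\nu$ exists and is fixed by both $\lambda$ and $\mu$. Since $[\nu]$ is opposed, $v = u \cdot v'$ for some $u \in U_\nu(k)$. Ordering the root subgroups suitably, write $u = u_+ u_-$ with $u_+ \in (U_\nu \cap P_\mu)(k)$ and $u_- \in U_{-\mu}(k)$. Then $u_- \cdot v' = u_+^{-1} \cdot v$ lies both in $V_{\mu,\ge 0}$ and in $v' + V_{\mu,<0}$, so it equals $v'$. Hence $v = u_+ \cdot v'$. As $u_+ \in P_\lambda \cap P_\mu$, the cocharacters $u_+ \cdot \lambda$ and $u_+ \cdot \mu$ are as required.

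Next we show that each $\lambda \in Y_k(Z)$ centralises $R$. Let $r \in R(k)$, and choose commuting $\lambda_1, \lambda_2 \in Y_k(Z)$ equivalent to $\lambda$ and $r \cdot \lambda$ respectively. By Lemma~\ref{lem:equiv}(i), their images in $Z/R$ are both equivalent to the image of $\lambda$. These images commute, so they are equal. As $R$ has no non-trivial cocharacter, $\lambda_1 = \lambda_2$. Thus $r$ fixes $[\lambda]$, that is, $r \in P_\lambda$. In the same way $r \in P_{-\lambda}$, and so $r \in L_\lambda$.

Finally, let $S$ be a maximal $k$-torus of $Z$ and let $D$ be the derived group of $C_G(S)$. We have shown that $R \le C_G(S)$, so $R \le D$. Suppose that $R \ne 1$. Then $R$ has a closed subgroup isomorphic to $\mathbb{G}_a$, and the point $t^{-1}$ of this subgroup gives an element $r$ of $D(k((t))) \setminus D(k[[t]])$ which fixes $v$. The Cartan decomposition \cite[(4.4.3)]{BT} gives $r = g_1 \lambda(t) g_2$, with $g_1, g_2 \in D(k[[t]])$ and $0 \ne \lambda \in Y_k(D)$. The vector $\lambda(t) g_2 \cdot v = g_1^{-1} \cdot v$ has no pole at $t = 0$, which forces $g_2(0) \cdot v \in V_{\lambda,\ge 0}$.

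So $v$ has a limit along the non-trivial cocharacter $g_2(0)^{-1} \cdot \lambda$ of $D$. This limit is fixed by that cocharacter and by $S$. Since $S \cap D$ is finite, it is fixed by a $k$-torus of dimension $\dim S + 1$. But it is $G(k)$-conjugate to $v$, contradicting the maximality of $S$.
\end{proof}

\section{Proofs of Theorems~\ref{THM:MAIN} and~\ref{THM:RATIONAL}} \label{sec:proof}

We begin with normalised subgroups. For reductive $Z$ the next result is due to Gruchot, Litterick and R\"ohrle \cite{GLR20,GLR22}, under the assumption that $N_G(Z)$ and $C_G(Z)$ are defined over $k$.

\begin{proposition} \label{prop:normalised}
Let $Z$ be a connected $k$-subgroup of $G$, and let $H$ be any subgroup of $G(\kbar)$ which normalises $Z$. Then $H$ is relatively $G$-completely reducible over $k$ with respect to $Z$ if and only if it acts completely reducibly on $Z$ over $k$.
\end{proposition}

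\begin{proof}
Suppose that the action is completely reducible, and let $\lambda \in Y_k(Z)$ with $H \le P_\lambda$. Then $H$ normalises $P_\lambda(Z) = Z \cap P_\lambda$ and $U_\lambda(Z) = Z \cap U_\lambda$. After replacing $\lambda$ by a $U_\lambda(Z)(k)$-conjugate, we may assume that $H$ normalises $L_\lambda(Z)$. For $h \in H$, the cocharacter $h \cdot \lambda$ then lies in $L_\lambda(Z)$, so it commutes with $\lambda$. It is also equivalent to $\lambda$. By Lemma~\ref{lem:equiv}(i), $h \cdot \lambda = \lambda$. Thus $H \le L_\lambda$.

Conversely, suppose that $H$ is relatively $G$-cr over $k$ with respect to $Z$. Let $\lambda \in Y_k(Z)$ be such that $H$ normalises $P = P_\lambda(Z)$ and $U = U_\lambda(Z)$, and put $L = L_\lambda(Z)$. Let $S$ be the largest central torus of $L$ over $\kbar$, and let $N_1 \ge H$ be the closed subgroup of $G(\kbar)$ which normalises $Z$, $P$ and $U$. Then $N_1$ acts on $SU/U \cong S$. By rigidity of tori it acts through a finite group; we denote this action by $\ast$. The maximal tori of $SU$ are $U$-conjugate, so for each $g \in N_1$ there is $u_g \in U$ with
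\begin{equation} \label{eq:star}
g \cdot \sigma = u_g \cdot (g \ast \sigma) \quad \text{for all cocharacters } \sigma \text{ of } S.
\end{equation}

Let $\nu$ be the sum of the members of the finite orbit $N_1 \ast \lambda$. By \eqref{eq:star}, each member defines the same subgroups $P$ and $U$ of $Z$. So on each weight space of $S$ in $\Lie(Z)$, each member has a weight of the same sign as that of $\lambda$, and hence so does $\nu$. It follows that $P_\nu(Z) = P$, $U_\nu(Z) = U$ and $L_\nu(Z) = L$. Since $\Gamma$ stabilises $N_1$ and $S$ and fixes $\lambda$, it fixes $\nu$. Also $\nu$ takes values in any maximal torus of $L$ defined over $k$. Therefore $\nu \in Y_k(Z)$.

By \eqref{eq:star} we have $g \cdot \nu = u_g \cdot \nu$ for all $g \in N_1$, so $H \le P_\nu$. Hence $H \le L_{u \cdot \nu}$ for some $u \in U(k)$, and $H$ normalises $Z \cap L_{u \cdot \nu} = uLu^{-1}$.
\end{proof}

Now let $G$, $K$ and $H$ be as in Theorem~\ref{THM:RATIONAL}. None of the conditions in that theorem changes when $G$ is enlarged, so we assume that $G = \GL_m$. The variety $G/K$ is affine \cite{Richardson}. We may therefore identify it with the closed orbit of a point $v_0 \in V(k)$ in a $G$-module $V$, with $G_{v_0} = K$. Let $M$ be the span of $H \cdot v_0$. This subspace is $H$-stable, and it is defined over $k$ because it is spanned by $H(k_s) \cdot v_0$. All destabilising loci in the rest of this section are taken in $\VV_k(G)$.

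\begin{lemma} \label{lem:closedposition}
With this notation, the following hold.
\begin{enumerate}
\item Every integral point of $\Sigma_k(v_0)$ is represented by a member of $Y_k(K)$.
\item $K_H$ is the largest connected $k$-subgroup of $G$ which fixes $M$ pointwise.
\item $H$ is in closed position over $k$ if and only if $\Sigma_k(M)$ is completely reducible.
\item If $k = \kbar$, then the two definitions of closed position agree.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:conj}, as the orbit of $v_0$ is closed and $K$ is smooth.

For (ii), the group $K_H$ fixes each $h \cdot v_0$ because $h^{-1}K_H h \le K$. Conversely, the largest connected $k$-subgroup fixing $M$ pointwise lies in $K$. It is normalised by $H(k_s)$, and hence by $H$, so it lies in $K_H$.

By (i), the integral points of $\Sigma_k(M)$ are the classes of those $\lambda \in Y_k(K)$ along which every $hK$ has a limit. By (ii), such a point is opposed if and only if it is represented by a member of $Y_k(K_H)$. Together with Lemma~\ref{lem:equiv}(i), this gives (iii).

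For (iv), let $F$ be a finite subset of $H$ such that $F \cdot v_0$ spans $M$. The tuple $(hK)_{h \in F}$ has a limit along $\lambda \in Y_k(K)$ exactly when every $hK$ with $h \in H$ has one. It is fixed by $\lambda$ exactly when $\lambda \in Y_k(K_H)$. Now apply the closed-orbit criterion at the end of \S\ref{sec:building} to the group $K$.
\end{proof}

\begin{lemma} \label{lem:transfer}
Suppose that $H$ is relatively $G$-completely reducible over $k$ with respect to $K$. Let $V'$ be a $G$-module, and let $M'$ be an $H$-stable $k$-subspace of $V'$ which is fixed pointwise by $C_K(H)$. Then $\Sigma_k(M \oplus M')$ is completely reducible.
\end{lemma}

\begin{proof}
Suppose not. The group $H(k_s)$ stabilises $\Sigma_{k_s}(M \oplus M')$. So Proposition~\ref{prop:rational} gives $\lambda \in Y_k(G)$ such that $H \le P_\lambda$ and $[\lambda]$ is an unopposed point of this locus. By Lemma~\ref{lem:closedposition}(i) we may take $\lambda \in Y_k(K)$. By the hypothesis on $H$ we may then assume that $\lambda$ centralises $H$. But now $\lambda$ fixes every $h \cdot v_0$ and every vector of $M'$, so $[\lambda]$ is opposed. This is a contradiction.
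\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:RATIONAL}]
By Proposition~\ref{prop:normalised}, condition (ii) says that $H$ is relatively $G$-cr over $k$ with respect to $K_H$.

Suppose that $H$ is relatively $G$-cr over $k$ with respect to $K$. Then (i) holds by Lemma~\ref{lem:transfer}, with $M' = 0$, and Lemma~\ref{lem:closedposition}(iii). Let $\lambda \in Y_k(K_H)$ with $H \le P_\lambda$. Then $\lambda$ is equivalent to some $\mu \in Y_k(K)$ which centralises $H$. The image of $\mu$ is a connected $k$-subgroup of $K$ normalised by $H$, so $\mu \in Y_k(K_H)$. This proves (ii).

Conversely, suppose that (i) and (ii) hold, and let $\lambda \in Y_k(K)$ with $H \le P_\lambda$. The space $V_{\lambda,\ge 0}$ contains $v_0$ and is $P_\lambda$-stable, so it contains $M$. By (i), $\lambda$ is equivalent to a member of $Y_k(K_H)$. By (ii), it is then equivalent to such a member which centralises $H$. So $H$ is relatively $G$-cr over $k$ with respect to $K$.

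The last assertion follows from Proposition~\ref{prop:stabiliser} and Lemma~\ref{lem:closedposition}(ii), (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:MAIN}]
By Theorem~\ref{THM:RATIONAL} and Lemma~\ref{lem:closedposition}(iv), we may assume that (i) holds. Then $K_H$ is reductive and $\pi(N)^\circ = \pi(K_H)$. The surjection $K_H \to \pi(N)^\circ$ has central kernel, so it induces $H$-equivariant bijections on parabolic subgroups and on their Levi subgroups. Thus $H$ acts completely reducibly on $K_H$ if and only if $\pi(H)$ acts completely reducibly on $\pi(N)^\circ$. By Proposition~\ref{prop:normalised}, applied in $\pi(N)$, this means that $\pi(H)$ is $\pi(N)$-completely reducible. The result now follows from Theorem~\ref{THM:RATIONAL}.
\end{proof}

\section{Consequences and examples} \label{sec:consequences}

\subsection{Normal subgroups and separable extensions}
We first give a relative Clifford theorem with no hypothesis on the position of $H$. Note that $K_H = K^\circ$ when $H$ normalises $K^\circ$.

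\begin{theorem} \label{thm:clifford}
In the setting of Theorem~\ref{THM:RATIONAL}, suppose that $H$ is relatively $G$-completely reducible over $k$ with respect to $K$. Then every normal $k$-subgroup $H'$ of $H$ is relatively $G$-completely reducible over $k$ with respect to $K_H$.
\end{theorem}

\begin{proof}
Take $G = \GL_m$, and apply Lemma~\ref{lem:transfer} to the span $M'$ of $H'$ in $\Mat_m$. If $\lambda \in Y_k(K_H)$ and $H' \le P_\lambda$, then $[\lambda] \in \Sigma_k(M \oplus M')$. So $\lambda$ is equivalent to a $k$-cocharacter which fixes $M \oplus M'$ pointwise. This is a cocharacter of $K_H$ which centralises $H'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR:NORMAL}]
A completely reducible subgroup is reductive, and the converse holds in characteristic zero \cite[\S 2.2 and \S 6]{BMR05}. Moreover $\pi(H)$ is reductive exactly when $R_u(H) \le C$. The result now follows from Theorems~\ref{THM:MAIN} and~\ref{thm:clifford}.
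\end{proof}

The next result is \cite[Corollary 7.10]{GLR20} without the hypothesis that $C_K(H)$ is defined over $k$. For $K = G$, its first assertion was derived in \cite{BMR10} from the Centre Conjecture for subcomplexes.

\begin{corollary} \label{cor:galois}
In the setting of Theorem~\ref{THM:RATIONAL}, relative $G$-complete reducibility of $H$ with respect to $K$ is unchanged by separable algebraic extensions of $k$. It is also unchanged on replacing $K$ by $C_K(S)$, for a $k$-torus $S$ of $K$ which centralises $H$.
\end{corollary}

\begin{proof}
Take $G = \GL_m$, and let $\mathbf{h} \in \Mat_m(k)^n$ be a basis of the span of $H$. Then $H$ is relatively $G$-cr over $k$ with respect to $K$ if and only if the destabilising locus of $\mathbf{h}$ in $\VV_k(K)$ is completely reducible. The same holds over extensions of $k$, and for $C_K(S)$. Now apply Corollary~\ref{COR:ASCENT} to $K$ and $\mathbf{h}$.
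\end{proof}

\subsection{Examples}

\begin{example} \label{ex:independent}
Let $K$ be the diagonal torus of $G = \SL_2$ and let $H$ be the upper unitriangular group. Then $K_H = 1$, so condition (ii) of Theorem~\ref{THM:MAIN} holds, but $H$ is not relatively $G$-cr with respect to $K$. If instead we take $K = G$, then (i) holds and (ii) fails.
\end{example}

\begin{example} \label{ex:diagonal}
Let $J$ be a connected reductive $k$-group, with $k$-subgroups $H_0 \trianglelefteq H_1$. Let $K$ be the diagonal in $G = J \times J$, and let
\[ H = \{ (h,h') \in H_1 \times H_1 : h'h^{-1} \in H_0 \}. \]
We identify $G/K$ with $J$, on which $K$ acts by conjugation. Then the image of $H$ is $H_0$, and $K_H$ is the largest connected $k$-subgroup of $C_J(H_0)$. Theorem~\ref{THM:RATIONAL} says here that $H_1$ is $J$-completely reducible over $k$ if and only if $H_0$ is, and $H_1$ acts completely reducibly on $K_H$ over $k$. So the theorem contains the absolute Clifford theorem \cite[Theorem 3.10]{BMR05} and a converse to it.

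Now let $k'/k$ be purely inseparable of degree $p$, let $J = \GL_p$, and let $H_0 = H_1$ be the Weil restriction of $\mathbb{G}_m$ from $k'$ to $k$. This group is irreducible over $k$ and is its own centraliser. Hence $H$ is relatively $G$-cr over $k$, while $K_H \cong H_0$ is not reductive. So `quasi-reductive' cannot be replaced by `reductive' in Theorem~\ref{THM:RATIONAL}.
\end{example}

\begin{example}
The assumption in Theorem~\ref{THM:RATIONAL} that $H$ is defined over $k$ cannot be dropped. In Example~\ref{ex:diagonal} take $k = \mathbb{R}$ and $J = \SL_2$. Let $H_0$ be a maximal torus with exactly one real eigenline, and let $H_1$ be its normaliser. Then $H_1$ is irreducible, but $H_0$ is not completely reducible over $\mathbb{R}$. So $H$ is relatively $G$-cr over $\mathbb{R}$ and is not in closed position over $\mathbb{R}$.

One can, however, always pass to a subgroup defined over $k$. For $H \le \GL_m(\kbar)$, choose finitely many elements of $H$ with the same span as $H$. They lie in $\GL_m(k')$ for some $k'/k$ of finite degree $d$. As elements of $\GL_{md}(k)$ they generate a $k$-subgroup of $\GL_{md}$. For $\lambda \in Y_k(K)$, this subgroup lies in $P_\lambda$ or $L_\lambda$ exactly when $H$ does.
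\end{example}

\begin{example}
Corollaries~\ref{COR:ASCENT} and~\ref{cor:galois} fail for non-reductive groups. Let $K$ be the group of affine maps $g \colon x \mapsto ax + b$. It acts on the space $V$ of polynomials of degree at most $2$ by $(g \cdot f)(x) = af(g^{-1}x)$. Every cocharacter of $K$ is a multiple of some $\lambda_c$, where $\lambda_c(a)$ is the dilation with centre $c$ and ratio $a$. The weight of $\lambda_c$ on $(x-c)^j$ is $1-j$.

A quadratic $f$ is therefore fixed by no non-trivial cocharacter, and the only non-trivial cocharacters along which it has a limit are the negative multiples of $\lambda_c$ with $f(c) = 0$. Take $f$ to be separable and irreducible over $k$, and let $H \le G = \GL(V \oplus k)$ consist of the maps $(w,s) \mapsto (w + stf, s)$, where $t$ runs over the scalars. Then $H$ is relatively $G$-cr with respect to $K$ over $k$, but not over the splitting field of $f$.
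\end{example}

\end{document}
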